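\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Aw--Rascle--Zhang Traffic on Networks:\\
The Cauchy Problem May Have No Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Aw--Rascle--Zhang model, and its generalized version, on a network with two consecutive merges. We construct initial data of arbitrarily small total variation for which there is no global entropy solution, even among functions of unbounded variation. The data can be taken smooth or, alternatively, bounded away from the vacuum. The result holds for every junction rule that conserves both unknowns and does not hold traffic back in front of a free road.

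\noindent\textit{Mathematics Subject Classification:} 35L65, 35R02, 90B20
\end{abstract}

\section{Introduction}

We consider second order models for vehicular traffic on a road network, and we ask whether every initial datum of bounded variation gives rise to a global solution. For the scalar Lighthill--Whitham--Richards (LWR) model this is true; see~\cite{CGP,GP09}. For the Aw--Rascle--Zhang (ARZ) model~\cite{AR,Zhang}, junction conditions have been studied since~\cite{GP06,HR}, but to our knowledge the question has remained open. We answer it in the negative, for a class of junction conditions containing the conservative rules that exhaust either the demand or the supply.

On each road the traffic obeys
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\partial_t\rho+\partial_x\left(\rho\,v(\rho,w)\right)=0\\
\partial_t(\rho w)+\partial_x\left(\rho w\,v(\rho,w)\right)=0,
\end{array}\right.
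\end{equation}
where $\rho$ is the density, $v$ is the speed, and the marker $w=v(0,w)$ is the speed of a driver on an empty road. The ARZ model corresponds to $v=w-\rho^\gamma$ with $\gamma>0$, and its generalized version~\cite{FHS} to an arbitrary family of strictly concave fluxes. In our network two side roads merge into a ramp, which then merges into a main road.

Theorem~\ref{thm:main} provides two kinds of data without a global solution. In the first kind, $\rho$ is smooth and $w$ is constant on each road. In the second, the vacuum is absent and $w$ is monotone on each road. The solutions that we exclude need not have bounded variation. In particular, existence at one junction cannot be extended to networks by the finite speed of propagation, as is customary for the LWR model~\cite{DGP}.

The proof rests on an obstruction that resembles an observation of Garavello and Marcellini~\cite{GM22}. To pass to the limit in the equation of an autonomous vehicle in the Two-Phase model, they use that its trajectory is not characteristic for $v$, although it may be so for $w$. Along converging trajectories, therefore, the speed passes to the limit while the marker need not. Our obstruction is the following: a car whose trajectory is a limit of trajectories of slow cars is itself slow, whatever its marker (Lemma~\ref{le:slow}).

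The network produces this situation in three steps. The first merge interleaves tiny slow and fast platoons, one pair in each gap of a Cantor set of times of positive measure. On the ramp, each slow platoon acts as a moving bottleneck and compresses its follower above a density that does not depend on their masses. At the second merge, the compressed platoons lower the marker of the main stream by a fixed amount, at times that accumulate on a set of positive measure. The cars entering at the times of this set should be fast by the junction rule, and slow by Lemma~\ref{le:slow}.

On a single road, existence for the ARZ model with vacuum is proved in~\cite{GHO} and, with a point constraint, in~\cite{ADR}; see~\cite{MS} for the generalized model. Junction conditions are proposed, among others, in~\cite{BBP,GP06,GHMW,HR,KCGG}. The existence theorems that we know concern one junction. They cover perturbations of equilibria for the ARZ model~\cite{GP06}, and large data for the Two-Phase model with one incoming road~\cite{GM20}. More recently, Balzotti, Bianchini, Briani and Piccoli~\cite{BBBP} treated generic second order models with Riemann solvers that control the variation of the flux and of the marker.

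The closest negative results are due to Bressan and Yu~\cite{BY}; see also~\cite{DMS}. For the LWR model with transported turning preferences, they show that uniqueness can fail and that a small total variation can become infinite. Our first step, in which small alternating densities create large oscillations of a transported quantity, follows their idea. Such oscillations do not by themselves prevent existence. The other two steps, and the construction without vacuum, are the contribution of this paper.

Section~\ref{sec:basic} presents the assumptions and the junction conditions. Section~\ref{sec:CP} states the theorem and proves it in five subsections. Three auxiliary lemmas are in the Appendix.

\section{Basic Properties and the Junction Conditions}\label{sec:basic}

The states belong to $\Omega=\{(\rho,w): w\in[w_{\min},w_{\max}],\ 0\le\rho\le R(w)\}$, and we write $q=f(\rho,w)=\rho\,v(\rho,w)$. Our hypotheses are the following.
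\begin{enumerate}[label=\textbf{(H-\arabic*)},align=left]
\item $0<w_{\min}<w_{\max}$, the function $R$ is positive and continuous, $v$ is continuous on $\Omega$, $v(0,w)=w$ and $v(R(w),w)=0$.
\item $f$ is strictly concave in $\rho$, and Lipschitz continuous in $\rho$ uniformly in $w$.
\item $v$ is non decreasing in $w$.
\end{enumerate}
Let $\sigma(w)$ be the maximum point of $f(\cdot,w)$; it is continuous in $w$. A state is \emph{free} if $\rho<\sigma(w)$ and \emph{congested} if $\rho>\sigma(w)$. The value of $w$ in the vacuum plays no role, and statements about markers refer to the set $\{\rho>0\}$.

\subsection{Entropies}

For $0\le k<w$, let $r(k,w)$ be the density at which $v(\cdot,w)=k$. It is positive, continuous, decreasing in $k$ and non decreasing in $w$, and it vanishes as $k\to w$; see Lemma~\ref{le:r}. With the notation $a^\pm=\max\{\pm a,0\}$, we use the entropy pairs (compare~\cite{ADR})
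\begin{equation}\label{eq:EQ}
E_k^\pm=\Big(\frac{\rho}{r(k,w)}-1\Big)^{\pm},\qquad
Q_k^\pm=v\,E_k^\pm-(k-v)^\pm .
\end{equation}
In the vacuum, $(E_k^+,Q_k^+)=(0,0)$ and $(E_k^-,Q_k^-)=(1,k)$. The flux $Q^\pm_k$ vanishes where $E^\pm_k$ does, and elsewhere
\begin{equation}\label{eq:chord}
\frac{Q_k^\pm}{E_k^\pm}=\frac{f(\rho,w)-f(r(k,w),w)}{\rho-r(k,w)} .
\end{equation}

\subsection{The Network}

The roads are $I_1=I_2=I_4=(-\infty,0)$, $I_3=(0,1)$ and $I_5=(0,+\infty)$. At the junction $J_1$, the roads $I_1$ and $I_2$ merge into $I_3$. At the junction $J_2$, the roads $I_3$ and $I_4$ merge into $I_5$. At each junction, with incoming roads $\ell,\ell'$ and outgoing road $o$, we impose two conditions on the traces.
\begin{enumerate}[label=\textbf{(J-\arabic*)},align=left]
\item $q_o=q_\ell+q_{\ell'}$ and $q_ow_o=q_\ell w_\ell+q_{\ell'}w_{\ell'}$.
\item If an incoming trace is congested, then the outgoing trace is not free.
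\end{enumerate}

\begin{remark}
A congested incoming trace carries less than its demand, and a free outgoing trace carries less than its supply. Hence \textbf{(J-2)} holds at the equilibria of any Riemann solver that either serves both demands or exhausts the supply, whatever the priorities. Examples are the adaptive priority rule of~\cite{BBP} and the Pareto optimal rule of~\cite{KCGG}. We do not treat rules that fix the ratio of the incoming fluxes, that do not conserve $\rho w$~\cite{GP06}, or that modify the speed law of the outgoing road~\cite{GHMW,HR}.
\end{remark}

\section{The Cauchy Problem}\label{sec:CP}

We assign initial data $(\rho_0,w_0):I_\ell\to\Omega$ on each road. The index of the road is omitted when it is clear.

\begin{definition}\label{def:sol}
Five measurable maps $(\rho,w):[0,T]\times I_\ell\to\Omega$ form a solution on $[0,T]$ if
\begin{enumerate}
\item on each road, $(\rho,\rho w)$ belongs to $\mathbf{C^0}([0,T];\mathbf{L^1_{loc}})$, solves~\eqref{eq:sys} in the sense of distributions, and equals $(\rho_0,\rho_0w_0)$ at $t=0$;
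\item for all $k\ge0$ and $\delta>0$, the inequalities
\begin{equation}\label{eq:entropy}
\partial_tE_k^\pm+\partial_xQ_k^\pm\le0
\end{equation}
hold in every open subset of $(0,T)\times I_\ell$ in which $w\ge k+\delta$ a.e.\ on $\{\rho>0\}$;
\item $(\rho,\rho w)(\cdot,x)$ has an essential limit in $\mathbf{L^1}(0,T)$ as $x$ tends to a finite endpoint of $I_\ell$;
\item for a.e.\ $t$, these traces satisfy \textbf{(J-1)} and \textbf{(J-2)}.
\end{enumerate}
\end{definition}

\begin{remark}
Point 2 admits the waves of~\cite{AR}. Where $w$ is constant, it is Kru\v{z}kov's condition. At a contact discontinuity, $Q_k^\pm-vE_k^\pm$ does not jump. A platoon may end with a jump, but it enters an empty road through a rarefaction. Point 3 holds whenever the solution has bounded variation in $x$ for a.e.\ $t$, which is the usual requirement on networks.
\end{remark}

Our result is the following.

\begin{theorem}\label{thm:main}
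Assume \textbf{(H-1)}--\textbf{(H-3)} and put $T=3+1/w_{\min}$. For every $\varepsilon>0$ there are initial data, with $\mathrm{TV}(\rho_0)+\mathrm{TV}(w_0)<\varepsilon$ on each road, which admit no solution on $[0,T]$. They are constant on $I_3$, $I_4$, $I_5$, and can be chosen of either of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item on $I_1$ and on $I_2$, $w_0$ is constant and $\rho_0\in\mathbf{C_c^\infty}$;
\item $\inf\rho_0>0$ on the whole network and, on $I_1$ and on $I_2$, $w_0$ is monotone and $v(\rho_0,w_0)$ takes only two values.
\end{enumerate}
\end{theorem}

In the next subsections we choose the data, suppose that a solution exists, and follow it road by road until we reach a contradiction.

We number the cars of each road by a Lipschitz function $N$ with $\partial_xN=-\rho$ and $\partial_tN=q$. The values of $N$ are called \emph{labels}, and larger labels are further back. By Lemma~\ref{le:labels}, $w=W(N)$ for a function $W$ determined by the initial data and by the inflow. For a bounded Borel set $A$ of labels, put $\Gamma_A(n)=|A\cap(-\infty,n)|$. Then
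\begin{equation}\label{eq:count}
(\partial_t+\lambda\,\partial_x)\,\Gamma_A(N)=\mathbf 1_A(N)\,\rho\,(v-\lambda)\qquad\text{a.e.}
\end{equation}
Since $\Gamma_A(N)$ is Lipschitz continuous, a constant upper bound for the right hand side bounds its growth rate along \emph{every} segment of speed $\lambda$.

\subsection{Absence of Congestion}

Choose $0<k_5<k_3<k_1<w_{\min}$, each sufficiently close to $w_{\min}$ given the previous ones, and then $c\in(w_{\min},w_{\max}]$ close to $w_{\min}$, so that
\begin{equation}\label{eq:k}
\begin{gathered}
r(k_5,w)<\sigma(w)\quad\text{for } w\in[w_{\min},c],\\
2k_3\,r(k_3,c)\le k_5\,r(k_5,w_{\min}),\qquad
2k_1\,r(k_1,c)\le k_3\,r(k_3,w_{\min}),\\
2\,r(k_1,c)+c-w_{\min}<\varepsilon .
\end{gathered}
\end{equation}
Set $k_2=k_1$ and $k_4=k_3$. From now on, all initial data satisfy
\begin{equation}\label{eq:light}
w_0\le c,\qquad \rho_0\le r(k_1,w_0).
\end{equation}

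\begin{lemma}\label{le:free}
Every solution satisfies $w\le c$ and $\rho\le r(k_5,w)$. In particular, all its states and traces are free, $v\ge k_5$, and $Q_k^+\ge0$ for every $k<w$.
\end{lemma}

\begin{proof}
The bound $w\le c$ holds on $I_1$, $I_2$, $I_4$ by Lemma~\ref{le:labels}. By \textbf{(J-1)} and the same lemma, it passes to $I_3$ and then to $I_5$.

For each trace at a junction put $F=q/r(k,w)-k$ and $Q=Q_k^+$, where $k$ is the constant attached to its road. Then $Q=F$ if $\rho>r(k,w)$, and $Q=0\ge F$ otherwise. By \textbf{(J-1)} and~\eqref{eq:k},
\begin{align*}
r(k_o,w_{\min})\,F_o&\le q_o-k_o\,r(k_o,w_{\min})\\
&\le q_\ell+q_{\ell'}-2k_\ell\,r(k_\ell,c)\le r(k_\ell,c)\,(F_\ell+F_{\ell'}).
\end{align*}
If no incoming trace is congested, then $Q_\ell=F_\ell^+$, $Q_{\ell'}=F_{\ell'}^+$ and $Q_o\le F_o^+$. Otherwise $Q_o=F_o$ by \textbf{(J-2)}, while $Q_\ell\ge F_\ell$ and $Q_{\ell'}\ge F_{\ell'}$. In both cases
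\begin{equation}\label{eq:QJ}
Q_o\le K\,(Q_\ell+Q_{\ell'}),\qquad K=r(k_\ell,c)/r(k_o,w_{\min}).
\end{equation}
Let $K_1,K_2$ be the values of $K$ at $J_1,J_2$, and define
\[
\mathcal F(t)=\sum_{\ell=1}^5\int_{I_\ell}\omega_\ell(x)\,E^+_{k_\ell}(t,x)\,dx,
\]
where $\omega_1=\omega_2=K_1K_2e^{x}$, $\omega_3=K_2$, $\omega_4=K_2e^{x}$ and $\omega_5=e^{-x}$. Since $k_\ell<w_{\min}$, inequality~\eqref{eq:entropy} applies on the whole of each road. The boundary terms have a non positive sum by~\eqref{eq:QJ}, and $|Q_k^+|\le CE_k^+$ by~\eqref{eq:chord}. Hence $\mathcal F(t)\le\mathcal F(0)+C\int_0^t\mathcal F$. Since $\mathcal F(0)=0$ by~\eqref{eq:light}, we obtain $\mathcal F\equiv0$.
\end{proof}

\subsection{Travel Time Estimates}

A label $n$ is called \emph{$a$-slow} if every interval $(n,n+\eta)$ contains a set of positive measure on which $W\le a$. This says nothing about the value $W(n)$.

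\begin{lemma}\label{le:slow}
If $n$ is $a$-slow and $N(t,x)\le n$, then $N(t+s,x+as)\le n$ for all $s>0$ such that this point is in $[0,T]\times\overline{I_\ell}$. Moreover, $v\le a$ at a.e.\ point where $\rho>0$ and the label $N$ is $a$-slow.
\end{lemma}

\begin{proof}
Let $A=\{W\le a\}\cap(n,n+1)$, so that $\Gamma_A(N)=0$ exactly when $N\le n$. Since $v\le w$, the right hand side of~\eqref{eq:count} is non positive for $\lambda=a$. This proves the first statement. Applying it with $n=N(t,x)$ at a point of differentiability, we get $\rho\,(v-a)=\partial_tN+a\,\partial_xN\le0$.
\end{proof}

The next lemma bounds travel times from above. The function $\zeta$ serves to discard the cars that lie beyond an empty stretch.

\begin{lemma}\label{le:delay}
Let $N(t_0,x_0)\ge n$, where either the road is $I_3$, or the road is $I_1$ or $I_2$ and $t_0=0$. Assume that $W\ge k+\delta$ a.e.\ below $n$, with $k,\delta>0$. Let $\zeta$ be a Lipschitz function with values in $[0,1]$, such that $\rho\,\nabla\zeta=0$ a.e.\ and $\zeta=1$ on the wedge $\{x\ge x_0,\ t\ge t_0+(x-x_0)/k\}$. Put
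\[
D=\int_{\{N(0,x)<n\}}\zeta E_k^+(0,x)\,dx+\int_{\{N(t,0)<n\}}\zeta Q_k^+(t,0+)\,dt,
\]
where the last term is present only on $I_3$. Then
\[
N(t,x)\ge n\qquad\text{for } x\ge x_0\ \text{ and }\ t_0+\frac{x-x_0+D}{k}\le t<T .
\]
If $\zeta\equiv1$ and $D=0$, then $\rho\le r(k,w)$ a.e.\ on $\{N<n\}$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and non increasing, with values in $[0,1]$, and zero near $[n,+\infty)$. By~\eqref{eq:EQ},
\begin{equation}\label{eq:back}
E_k^\pm\,\partial_tN+Q_k^\pm\,\partial_xN=\rho\,(k-v)^\pm .
\end{equation}
We multiply~\eqref{eq:entropy}, which holds in $\{N<n\}$, by $\zeta\psi(N)$ and integrate by parts. The terms with $\nabla\zeta$ vanish, because $E_k^+=Q_k^+=0$ in the vacuum. The terms at $t=T$ and at the exit can be dropped, because $E_k^+,Q_k^+\ge0$. Thus
\[
\iint\zeta\,S\,dx\,dt\le D,\qquad\text{where } S=|\psi'(N)|\,\rho\,(k-v)^+ .
\]
Since $\psi$ is arbitrary, this gives the last statement.

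Next, $(\partial_t+k\,\partial_x)\psi(N)\le S$, and $\psi(N(t,x_0))=0$ for $t\ge t_0$. Integrating over the wedge up to the abscissa $x$, we find
\[
k\int_{t_0+(x-x_0)/k}^T\psi(N(t,x))\,dt\le D .
\]
We conclude by letting $\psi$ tend to $\mathbf 1_{(-\infty,n)}$, since $N$ is non decreasing in $t$.
\end{proof}

\subsection{Construction of the Initial Data}

Fix numbers
\[
w_{\min}=a_-<a_+<\beta<b_-<b_+<c,\qquad c'=\frac{b_++c}{2}.
\]
Slow platoons will have markers in $[a_-,a_+]$, fast platoons in $[b_-,b_+]$, and the main stream will have marker $c$. Choose $\rho_*>0$ so small that $2v(2\rho_*,w)-v(\rho_*,w)\ge\beta$ for $w\in[b_-,b_+]$. By concavity,
\begin{equation}\label{eq:beta}
\text{for } w\in[b_-,b_+],\text{ all chords of } f(\cdot,w)\text{ in }[0,\rho_*]\text{ have slope at least }\beta .
\end{equation}
Then choose $\bar\rho>0$ so small that, with $\bar q=f(\bar\rho,c)$,
\begin{equation}\label{eq:main}
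v(\bar\rho,c)>c',\qquad \bar q\le k_5\,\rho_*,\qquad 2\bar q\le a_+\,r(a_+,c).
\end{equation}
On $I_3$, $I_4$ and $I_5$ the initial datum is $(\bar\rho,c)$.

Take $\Delta\in(0,1)$ such that
\begin{equation}\label{eq:Delta}
\Delta<\frac1{a_+}-\frac1\beta,\qquad
1+\Delta<\min\Big\{\frac{a_-+a_+}{2a_-},\frac{b_-+b_+}{2b_-}\Big\}.
\end{equation}
Let $\mathcal C\subset[1,1+\Delta]$ be a perfect, nowhere dense set of positive measure that contains both endpoints. Enumerate its gaps as $G_j=(s_j,s_j+5g_j)$, $j\ge1$. Finally, choose $\eta_j\in(0,a_-)$ and then $\mu_j>0$ so that
\begin{equation}\label{eq:mu}
\frac1{a-\eta_j}\Big(1+\frac{2\mu_j}{r(a-\eta_j,a)}\Big)\le\frac1a+g_j\qquad\text{for all }a\in[a_-,a_+].
\end{equation}

\begin{proposition}\label{prop:data}
Let $\ell\in\{1,2\}$ and $\theta_j=s_j+\ell g_j$. Let $[\alpha_-,\alpha_+]$ be $[a_-,a_+]$ if $\ell=1$, and $[b_-,b_+]$ if $\ell=2$. For each of the kinds (a) and (b), there is a datum on $I_\ell$ that satisfies~\eqref{eq:light}, has total variation less than $\varepsilon$, and has the following property. In every solution,
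\begin{enumerate}
\item before time $1$, the outflow of $I_\ell$ is at most $\bar q$ and has marker $c$;
\item during $[\theta_j,\theta_j+g_j]$, a mass $m_j>0$ of cars leaves $I_\ell$, all with the same marker $\alpha_j\in[\alpha_-,\alpha_+]$;
\item the outflow vanishes at a.e.\ other time of $[1,1+\Delta]$.
\end{enumerate}
Moreover, $\sum_{i\ge j}m_i\le\mu_j$, and $\alpha_i\ge\alpha_j$ whenever $s_i<s_j$.
\end{proposition}

\begin{proof}
Put $L=(\alpha_-+\alpha_+)/2$.

\smallskip\noindent\textbf{Kind (a).}
Take $w_0=\alpha_j=L$ and $\rho_0=\sum_j\phi_j$, where $\phi_j\ge0$ is smooth, not identically zero, and supported in $[-L(\theta_j+g_j/2),-L\theta_j]$. Let $\rho^j$ be the entropy solution on the line with flux $f(\cdot,L)$ and datum $\phi_j$. By comparison with two Riemann solutions, it is supported in
\[
-L(\theta_j+g_j/2)+v(\max\phi_j,L)\,t\le x\le -L\theta_j+Lt .
\]
We take the $\phi_j$ so small that, for $t\le T$, this set lies in the strip $\theta_j\le t-x/L\le\theta_j+g_j$. We also require that the series converges in $\mathbf{C^\infty}$, and that the bounds on the density, on the variation and on the masses hold. The strips are disjoint, so the finite sums of the $\rho^j$ are entropy solutions, and so is their limit. By Lemma~\ref{le:scalar}, every solution coincides with this limit on $I_\ell$. The three properties follow.

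\smallskip\noindent\textbf{Kind (b): markers and masses.}
Here the platoons start packed behind $x=-L$ and separate because their markers differ. Each one is delayed by those in front, and we choose its marker so as to compensate for this delay.

Let $A_1(\alpha)=L/\alpha$, and fix $C>1/w_{\min}$ with $-C<A_1'<-1/C$ on $[\alpha_-,\alpha_+]$. By~\eqref{eq:Delta}, the interior of the range of $A_1$ contains $[1,1+\Delta]$. Put $\gamma_j=g_j/(2C)$. Recursively, define $\alpha_j$ and $A_{j+1}$ by
\[
A_j(\alpha_j)=\theta_j,\qquad A_{j+1}(\alpha)=A_j(\alpha)+m_j\,h_j(\alpha)/\alpha .
\]
Here $h_j$ is a Lipschitz function equal to $1/r(\alpha,\alpha_j)$ for $\alpha\le\alpha_j-\gamma_j$ and to $0$ for $\alpha\ge\alpha_j$; it exists by Lemma~\ref{le:r}. The masses $m_j>0$ are chosen one after the other, so small that:
\begin{enumerate}[label=(\roman*)]
\item every $A_j$ has slopes in $[-C,-1/C]$ and range containing $[1,1+\Delta]$, and $|A_j-A_{i+1}|\le g_i/2$ for $j>i$;
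\item $m_j\le2^{-j-1}z(\alpha_j-\gamma_j,\alpha_j)$, with $z$ as in Lemma~\ref{le:r};
\item $\sum_{i\ge j}m_i\le\min\{\mu_j,\mu_j'\}$, where $\mu_j'>0$ is defined below and depends only on $\alpha_1,\dots,\alpha_j$ and $m_1,\dots,m_{j-1}$.
\end{enumerate}
This amounts to finitely many smallness conditions on each $m_j$.

Let $i<j$. Then $|\theta_j-\theta_i|\ge g_i$, and $|A_j(\alpha_i)-\theta_i|\le g_i/2$ because $A_{i+1}(\alpha_i)=\theta_i$. By (i), $\alpha_i-\alpha_j$ has the sign of $\theta_j-\theta_i$ and modulus at least $\gamma_i$. Hence the markers are ordered as claimed, and the equation $A_j(\alpha_j)=\theta_j$ reads
\begin{equation}\label{eq:arrival}
\frac1{\alpha_j}\Big(L+\sum_{i\in P_j}\frac{m_i}{r(\alpha_j,\alpha_i)}\Big)=\theta_j,
\qquad P_j=\{i<j:\theta_i<\theta_j\}.
\end{equation}

\smallskip\noindent\textbf{Kind (b): the datum.}
On $(-L,0)$ we put the state $(\bar\rho,c)$. Platoon $j$ has mass $m_j$, marker $\alpha_j$ and density $r(k_1,\alpha_j)$, and its front is at $-L-\sum_{\theta_i<\theta_j}m_i/r(k_1,\alpha_i)$. The platoons fill an interval ending at $-L$, up to a null set. Behind it we put the state $(r(k_1,\alpha_-),\alpha_-)$.

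This datum is of kind (b) and satisfies~\eqref{eq:light}. Since $\rho_0$ is monotone on $(-\infty,-L)$, the total variation is less than $\varepsilon$ by~\eqref{eq:k}. We normalize $N(0,-L)=0$. Then platoon $j$ has the labels $(n_j,n_j+m_j)$, where $n_j=\sum_{\theta_i<\theta_j}m_i$.

Lemma~\ref{le:delay}, with $n=0$, $k=v(\bar\rho,c)$ and $D=0$, shows that the cars in front of the platoons keep a density at most $\bar\rho$ and have left by time $L/k<1$. By Lemma~\ref{le:slow}, the cars behind the platoons do not leave before time $L/\alpha_->1+\Delta$. It remains to prove that platoon $j$ leaves during $[\theta_j,\theta_j+g_j]$.

\smallskip\noindent\textbf{Kind (b): platoon $j$ is not early.}
We count the cars that pass a moving observer, as in the variational theory of traffic flow~\cite{Dag}. Fix $\kappa\in(0,1)$ and start from $(0,-L)$. For each $i\in P_j$, in the order of the labels, move with the speed $\lambda(\alpha_j,\alpha_i)$ of Lemma~\ref{le:r} for a time $\kappa\,m_i/z(\alpha_j,\alpha_i)$. By (ii) the total time is at most $1/2$. The speeds are below $\alpha_+<2L$, so the path stays in the road.

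Apply~\eqref{eq:count} with $A=(n_i,n_i+m_i)$ on the segment of index $i$. Its right hand side is at most $z(\alpha_j,\alpha_i)$. Thus $N\le n_i$ at the start of the segment implies $N<n_i+m_i$ at its end. At the end of the whole path we therefore have
\[
N\le n_j,\qquad x-\alpha_jt=-L-\kappa\sum_{i\in P_j}\frac{m_i}{r(\alpha_j,\alpha_i)} .
\]
The label $n_j$ is $\alpha_j$-slow. Applying Lemma~\ref{le:slow}, letting $\kappa\to1$ and using~\eqref{eq:arrival}, we get $N(\theta_j,0)\le n_j$.

\smallskip\noindent\textbf{Kind (b): platoon $j$ is not late.}
By~\eqref{eq:arrival} we can fix $k\in(k_1,\alpha_j)$ such that
\[
\frac1k\Big(L+\sum_{i\in P_j}\frac{m_i}{r(k,\alpha_i)}\Big)\le\theta_j+\frac{g_j}2 ,
\]
and we define $\mu_j'=g_j\,k\,r(k,\alpha_j)/2$. Use Lemma~\ref{le:delay} with $n=n_j+m_j$, $\zeta\equiv1$, and $x_0$ equal to the initial position of the rear of platoon $j$. Initially, $E_k^+=\rho_0/r(k,w_0)-1$ on $(x_0,-L)$ and $E_k^+=0$ on $(-L,0)$. Hence, by (iii),
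\[
\frac{D-x_0}{k}=\frac1k\Big(L+\sum_{\theta_i\le\theta_j}\frac{m_i}{r(k,\alpha_i)}\Big)
\le\theta_j+\frac{g_j}2+\frac{\mu_j'}{k\,r(k,\alpha_j)}=\theta_j+g_j .
\]
So $N(\theta_j+g_j,0)\ge n_j+m_j$, as required.
\end{proof}

\subsection{Interactions between Platoons}

We now work on $I_3$. By \textbf{(J-1)} and Proposition~\ref{prop:data}, its inflow during $[1,1+\Delta]$ consists of one pair of platoons for each gap. The slow platoon enters during $[s_j+g_j,s_j+2g_j]$; we denote its marker by $a_j$ and its labels by $(n_j,n_j')$. The fast platoon enters during $[s_j+2g_j,s_j+3g_j]$, with marker $b_j$ and labels $(n_j',n_j'')$. Recall that $a_i\ge a_j$ if $s_i<s_j$. We first show that different pairs do not meet.

\begin{lemma}\label{le:apart}
For every $j$ and every $x\in[0,1]$,
\begin{align*}
N(t,x)&\le n_j&&\text{if } t-x/a_j\le s_j+g_j,\\
N(t,x)&=n_j''&&\text{if } s_j+4g_j\le t-x/a_j\le s_j+5g_j .
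\end{align*}
\end{lemma}

\begin{proof}
The label $n_j$ is $a_j$-slow. So is $n_j''$, since other gaps accumulate at $s_j+5g_j$ from the right, and their slow platoons have markers at most $a_j$. Lemma~\ref{le:slow} gives the first line, and the bound $N\le n_j''$ in the second.

We prove the opposite bound by induction on $j$. We use Lemma~\ref{le:delay} with $n=n_j''$, $k=a_j-\eta_j$ and $(t_0,x_0)=(s_j+3g_j,0)$. The labels below $n_j''$ have markers at least $a_j$.

Suppose that some of the gaps $G_1,\dots,G_{j-1}$ precede $G_j$ in time, and let $G_i$ be the latest of them. By induction, $\rho=0$ in the strip $s_i+4g_i<t-x/a_i<s_i+5g_i$. We let $\zeta$ be a function of $t-x/a_i$ that passes from $0$ to $1$ in this strip. It equals $1$ on the wedge, because $k<a_i$. If there is no such gap, we take $\zeta\equiv1$.

In both cases, the only pairs that contribute to $D$ have index at least $j$. The initial datum does not contribute, since $v(\bar\rho,c)>k$. Neither does the inflow before time $1$: it is free, with marker $c$ and flux at most $2\bar q$, so its speed is at least $a_+$ by~\eqref{eq:main}. Since $Q_k^+\le q/r(k,a_j)$, we obtain $D\le2\mu_j/r(k,a_j)$. By~\eqref{eq:mu}, $(x+D)/k\le x/a_j+g_j$, and Lemma~\ref{le:delay} gives the bound.
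\end{proof}

Within each pair, the fast platoon catches up with the slow one. It leaves the road with a flux that is bounded below independently of $j$.

\begin{lemma}\label{le:spike}
For every $j$, the interval $G_j+1/a_j$ contains a set of times of positive measure at which the outflow of $I_3$ is at least $k_5\rho_*$ and has marker $b_j$.
\end{lemma}

\begin{proof}
Put $s=s_j+3g_j$. For $t\ge s$, let $y(t)=\max\{x\in[0,1]:N(t,x)\ge n_j'\}$ be the rear of the slow platoon. By~\eqref{eq:count} with $A=(n_j,n_j')$, the inequality $N<n_j'$ propagates forward along lines of speed $a_j$. Hence $y$ is Lipschitz continuous, with $0\le\dot y\le a_j<\beta$.

In the open set $O=\{s<t<T,\ 0<x<y(t),\ N<n_j''\}$, all the cars have marker $b_j$. So~\eqref{eq:entropy} holds in $O$ for $(E,Q)=(E_k^-,Q_k^-)$ with $k=v(\rho_*,b_j)$. Moreover $Q\ge\beta E$, by~\eqref{eq:chord} and~\eqref{eq:beta}. Consider
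\[
\Phi=(n_j''-N)\,\big(y(t)-x\big)\,\big(\beta(t-s)-x\big)^+ .
\]
The operator $E\,\partial_t+Q\,\partial_x$ gives a non positive result on each factor: on the first by~\eqref{eq:back}, and on the other two because $Q\ge\beta E$.

The function $(T-t)\Phi$ is Lipschitz continuous, non negative in $O$ and zero on $\partial O$. It is therefore an admissible test function, and~\eqref{eq:entropy} yields $\iint_OE\,\Phi\le0$. Thus $\rho\ge\rho_*$ at a.e.\ point of $O$ with $x<\beta(t-s)$.

By Lemma~\ref{le:apart}, the times at which $n_j'<N(t,1)<n_j''$ form a non empty open interval, contained in $(s_j+g_j,s_j+4g_j)+1/a_j$. At these times $y(t)=1$, and $\beta(t-s)>\beta(1/a_+-2g_j)>1$ by~\eqref{eq:Delta}. So $q\ge k_5\rho_*$ near the exit, and the trace satisfies the same bound.
\end{proof}

\subsection{Non Existence of a Solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the data constructed above, of the same kind on $I_1$ and $I_2$, and suppose that a solution exists on $[0,T]$. By Lemma~\ref{le:scalar}, it equals $(\bar\rho,c)$ on $I_4$. Denote by $N_3$ and $N_5$ the label functions of $I_3$ and $I_5$.

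\smallskip\noindent\textbf{A set of times without outflow from $I_3$.}
Let $\mathcal C'$ be $\mathcal C$ without $1$, $1+\Delta$ and the endpoints of the gaps. For $s\in\mathcal C'$ define
\[
a(s)=\sup\{a_j:s_j>s\},\qquad \Theta(s)=s+1/a(s).
\]
Since $a$ is non increasing, $\Theta(s')-\Theta(s)\ge s'-s$ for $s<s'$. Hence the Borel set $\Theta(\mathcal C')$ contains a compact set $Z$ of positive measure.

Let $t=\Theta(s)\in Z$. By Lemma~\ref{le:apart}, $N_3(t,1)\le n_j$ if $G_j$ follows $s$, and $N_3(t,1)\ge n_j''$ if $G_j$ precedes $s$. Thus $N_3(t,1)$ belongs to
\[
[N_3(1,0),N_3(1+\Delta,0)]\setminus\bigcup_j\,(n_j,n_j''),
\]
which is a null set. Consequently the outflow of $I_3$ vanishes a.e.\ on $Z$. At these times, by \textbf{(J-1)}, the trace on $I_5$ has flux $\bar q$ and marker $c$. It is free by Lemma~\ref{le:free}, so
\begin{equation}\label{eq:trace}
(\rho,w)(t,0+)=(\bar\rho,c)\qquad\text{on } I_5,\text{ for a.e. } t\in Z .
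\end{equation}

\smallskip\noindent\textbf{The cars entering during $Z$ are slow.}
At the times given by Lemma~\ref{le:spike}, the outflow of $I_3$ is at least $\bar q$, by~\eqref{eq:main}. Then \textbf{(J-1)} shows that $I_5$ receives a positive flux with marker at most $(b_j+c)/2\le c'$.

Every $s\in\mathcal C'$ is a limit of gaps $G_j$ from the right. Along such gaps $a_j\to a(s)$, so the intervals $G_j+1/a_j$ converge to $\Theta(s)$ from the right. Therefore every label in the compact set $B=N_5(Z,0)$ is $c'$-slow.

\smallskip\noindent\textbf{Conclusion.}
Put $u=\rho\,(v-c')^+$, which is a continuous function of $(\rho,\rho w)$. By Lemma~\ref{le:slow}, $u=0$ a.e.\ on $\{N_5\in B\}$. Hence
\[
\int_0^Tu(t,x)\,\partial_t\Gamma_B(N_5(t,x))\,dt=0\qquad\text{for a.e. }x>0 .
\]
As $x\to0$, the first factor converges in $\mathbf{L^1}$ by point 3 of Definition~\ref{def:sol}. The second converges weakly$^*$ in $\mathbf{L^\infty}$ to $\partial_t\Gamma_B(N_5(t,0))=\mathbf 1_B(N_5(t,0))\,q(t,0+)$. Both limits are non negative. Using~\eqref{eq:trace} and~\eqref{eq:main}, we get
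\[
0\ge\int_Zu(t,0+)\,q(t,0+)\,dt=|Z|\,\bar\rho\,\big(v(\bar\rho,c)-c'\big)\,\bar q>0,
\]
a contradiction.
\end{proof}

\begin{remark}
The construction needs drivers with different speeds on an empty road. It does not apply to models with a common free speed, such as the Two-Phase model used in~\cite{GM20,GM22}. Nor does the theorem exclude relaxed notions of solution, in which the traces are only weak or the cars may travel more slowly than $v(\rho,w)$.
\end{remark}

\section{Appendix: Technical Lemmas}

\begin{lemma}\label{le:r}
The function $r$ has the properties stated in Section~\ref{sec:basic}, and $1/r(\cdot,w)$ is locally Lipschitz continuous on $(0,w)$. For $0<k<w$, let $\lambda(k,w)$ be the right derivative of $f(\cdot,w)$ at $r(k,w)$, and put
\[
z(k,w)=r(k,w)\,\big(k-\lambda(k,w)\big).
\]
Then $z$ is positive and non increasing in $k$, and $f(\rho,w)-\lambda(k,w)\,\rho\le z(k,w)$ for all $\rho$.
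\end{lemma}

\begin{proof}
Since $f(\cdot,w)$ is strictly concave and vanishes at $0$, the speed is strictly decreasing in $\rho$ and $\lambda(k,w)<k$. The properties of $r$ then follow from \textbf{(H-1)} and \textbf{(H-3)}. The function $s\mapsto v(1/s,w)=s\,f(1/s,w)$ is increasing and concave, so its inverse $1/r(\cdot,w)$ is convex. Finally, $z(k,w)=\max_\rho\,(f(\rho,w)-\lambda(k,w)\rho)$, and $\lambda$ is non decreasing in $k$.
\end{proof}

The next lemma is a form of the passage to Lagrangian coordinates; see~\cite{Panov,Wagner}.

\begin{lemma}\label{le:labels}
On each road of a solution there is a bounded Borel function $W$ such that $w=W(N)$ a.e.\ on $\{\rho>0\}$. The same identity holds a.e.\ at $t=0$ where $\rho_0>0$, and a.e.\ at the endpoints where $q>0$. Every label is attained at $t=0$ or at the entrance of the road.
\end{lemma}

\begin{proof}
By~\eqref{eq:sys} there is a Lipschitz function $M$ with $\nabla M=w\,\nabla N$. Since $N$ is monotone in each variable, the increments along horizontal and vertical segments satisfy $|\delta M|\le w_{\max}|\delta N|$.

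Consider a rectangle $[t_1,t_2]\times[x_1,x_2]$ and the two paths along its boundary from $(t_1,x_2)$ to $(t_2,x_1)$. On them $N$ is non decreasing, and $M=H_1(N)$ and $M=H_2(N)$ respectively, where $H_1,H_2$ have Lipschitz constant $w_{\max}$. For smooth $\chi$, Green's formula gives
\[
\Big|\int\chi\,(H_1'-H_2')\,dn\Big|
=\Big|\iint\chi'(N)\,(\partial_tN\,\partial_xM-\partial_xN\,\partial_tM)\Big|=0,
\]
so $H_1=H_2$. Any two points are opposite corners of a possibly degenerate rectangle. Hence $M=H(N)$ on the closed domain, with $H$ Lipschitz continuous. The chain rule along horizontal and vertical lines gives the identities, with $W=H'$.

Finally, $N(t,x)\ge N(0,x)$. Moreover $N(t,x)\le N(t,0)$ on $I_3$ and $I_5$, and $N(t,x)\le N(0,x-w_{\max}t)$ on the other roads. The last statement follows by continuity.
\end{proof}

We recall Kru\v{z}kov's theory~\cite{HoRi,Kru} for a scalar law with Lipschitz flux $g$. For bounded data on the line there is a unique entropy solution, and it depends monotonically on the datum. Any two bounded entropy solutions in an open set satisfy there
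\begin{equation}\label{eq:kato}
\partial_t|\rho-\tilde\rho|+\partial_x\big(\operatorname{sgn}(\rho-\tilde\rho)\,(g(\rho)-g(\tilde\rho))\big)\le0 .
\end{equation}

\begin{lemma}\label{le:scalar}
Assume~\eqref{eq:light}, and let $w_0\equiv\alpha$ on one of the roads $I_1$, $I_2$, $I_4$. Let $\tilde\rho$ be an entropy solution on the line for the flux $f(\cdot,\alpha)$, with values in $[0,\sigma(\alpha)]$ and with $\tilde\rho(0,x)=\rho_0(x)$ for $x<0$. Then every solution satisfies $\rho=\tilde\rho$ on that road.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:labels}, $w=\alpha$. Thus~\eqref{eq:entropy} says that $\rho$ is an entropy solution of the scalar law. By Lemma~\ref{le:free}, it takes values in $[0,\sigma(\alpha)]$, where $f(\cdot,\alpha)$ is increasing. So the flux in~\eqref{eq:kato} is non negative, and the boundary term at $x=0$ can be dropped. Integrating~\eqref{eq:kato} against $e^x$ on $x<0$ and using Gronwall's lemma, we get $\rho=\tilde\rho$.
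\end{proof}

\end{document}
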